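\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\torus}{{\mathbb T^d_N}}
\newcommand{\lattice}{{\mathbb Z^d}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE LOCAL PICTURE OF THE GAUSSIAN FREE FIELD ON A LARGE DISCRETE TORUS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ab\"acherli proved that, for $d\geq 3$, the zero-average Gaussian free field on the discrete torus of side length $N$ can be coupled with the Gaussian free field on $\lattice$ so that the two are uniformly close in a box of side length about $N-N^\delta$. We give a short, self-contained proof, based on the Fourier formula for the covariances and a mean value identity for harmonic functions. It uses no Markov decomposition of the fields, no hitting estimate and no decay estimate for Green functions. It also extends the range of $\delta$ from $(\frac12,1)$ to $(0,1)$ and improves the error bound.
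\end{abstract}

\section{Introduction}

This article is about the approximation of the zero-average Gaussian free field on a large discrete torus of dimension $d\geq3$ by the Gaussian free field on $\lattice$. Such an approximation, valid on almost the whole torus, is the main result of Ab\"acherli \cite{Aba}. We show that it follows from two elementary facts: the Laplacians of the two fields have the same law in a box, and suitable local averages of either field have small variance.

The result of \cite{Aba} is a counterpart of the couplings between random walk on the torus and random interlacements in \cite{TW} and \cite{CT}. It has been used to study level-set percolation (see \cite{Aba} and \cite{DGRS}, Section 1.2) and extreme values (see \cite{DH}). For locally tree-like expanders, an analogous coupling with the free field on a tree was obtained in \cite{AC}. \v{C}ern\'y \cite{Cer} later gave a simpler construction in that setting, by expanding both fields in a sequence of independent white noises as in \cite{DGRS}. On the torus, sharper estimates of the zero-average Green function than those of \cite{Aba} are now available, see \cite{AK}. Our argument needs neither an expansion of the fields nor these estimates.

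To state the result, let $\torus\coloneqq(\mathbb Z/N\mathbb Z)^d$ and let $\pi_N:\lattice\to\torus$ be the projection. The two fields, denoted by $\Psi_\torus$ and $\varphi_\lattice$, are centered Gaussian with the covariances given in \eqref{green} below. For $\delta\in(0,1)$ we use the same boxes as \cite{Aba}, namely
\begin{equation}\label{boxB}
\mathcal B_N^\delta\coloneqq\Big(-\frac{N-N^\delta-2}{2},\frac{N-N^\delta-2}{2}\Big]^d\cap\lattice
\quad\text{and}\quad B_N^\delta\coloneqq\pi_N(\mathcal B_N^\delta).
\end{equation}
For $x\in\torus$, let $\widehat x$ be its representative in $(-\frac N2,\frac N2]^d$. Theorem \ref{main} shows that
\begin{equation}\label{intro}
\begin{split}
&\text{for each $N\geq1$ there is a coupling $\mathbb Q_N$ of $\Psi_\torus$ and $\varphi_\lattice$ such that,}\\
&\text{for all $\delta\in(0,1)$ and $\varepsilon>0$,}\\
&\mathbb Q_N\Big[\sup_{x\in B_N^\delta}\big|\Psi_\torus(x)-\varphi_\lattice(\widehat x)\big|>\varepsilon\Big]\leq 4N^d\exp\big(-c\,\varepsilon^2N^{\delta(d-2)}\big),
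\end{split}
\end{equation}
where $c>0$ depends only on $d$. The main theorem of \cite{Aba} is this statement for $\delta\in(\frac12,1)$, with the bound $4N^d\exp(-c_\delta\varepsilon^2N^{c'_\delta})$. It is remarked there that any $c'_\delta<(2\delta-1)\frac{(d-2)(d-1)}{2d-3}$ is admissible. This threshold is smaller than $\delta(d-2)$, so \eqref{intro} contains both the theorem and the remark. The approximation of level sets in \cite{Aba} improves in the same way, see Corollary \ref{levelsets}.

Here is the idea of the proof. Let $L$ be the discrete Laplacian. We couple the fields so that their images under $L$ agree in a box (Lemma \ref{coupling}). Their difference $D$ is then harmonic in the box. At a point $x$ at distance $r$ from the complement of the box, this gives
\begin{equation}\label{idea}
D(x)=p(L)D(x)\quad\text{for every polynomial $p$ of degree at most $r$ with $p(0)=1$.}
\end{equation}
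The right-hand side is the difference of $p(L)$ applied to each field separately. Since $p(L)$ is a Fourier multiplier, the variances of these two terms are explicit integrals. For a suitable $p$, one change of variables bounds both by $cr^{2-d}$ (Proposition \ref{variance}).

Making the difference harmonic is also the first step of \cite{Aba}. There it is achieved through a Markov-type decomposition of the zero-average field, and $D(x)$ is then written as an average against the exit distribution of the box. Bounding this average takes an estimate of the exit distribution and a proof that the zero-average Green function decays at long range. Using \eqref{idea} instead removes both estimates, and working with the Laplacians removes the decomposition. The individual ingredients are classical. That the Laplacian of a free field has a local covariance reflects the well-known relation between the field and white noise on the edges (see e.g.~\cite{GS}). Our polynomials are powers of the Dirichlet kernel, like Jackson's kernels in approximation theory. The use of such polynomials of the Laplacian, with degree $r$ and spectral width $r^{-2}$, is borrowed from Bauerschmidt's finite range decomposition \cite{Bau}, which builds on work of Carne \cite{Car}.

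Section \ref{sec:aux} contains the covariance formula and the coupling. In Section \ref{sec:proof} we bound the variances and prove \eqref{intro} and its consequence for level sets.

Throughout, $c$ and $c'$ stand for positive constants that depend on $d$ alone and may differ from one occurrence to the next.

\section{Notation and auxiliary results}\label{sec:aux}

In Subsection \ref{sub:fourier} we write the covariances of both fields in a common Fourier form. The coupling is read off from this form in Subsection \ref{sub:coupling}.

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and the supremum norm, and $d_\lattice(\cdot,\cdot)$ for the graph distance on $\lattice$. The supremum of an empty family is taken to be $0$. For a function $f$ on $\lattice$ we set
\[
Lf(x)\coloneqq f(x)-\frac1{2d}\sum_{y:\,|y-x|=1}f(y).
\]
For $\theta\in\Theta\coloneqq(-\pi,\pi]^d$, the functions $x\mapsto e^{\pm i\theta\cdot x}$ are eigenfunctions of $L$ with eigenvalue
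\begin{equation}\label{lambda}
\lambda(\theta)\coloneqq\frac1d\sum_{j=1}^d(1-\cos\theta_j),\qquad\text{which satisfies}\quad c|\theta|^2\leq\lambda(\theta)\leq2.
\end{equation}

\subsection{Green functions in Fourier form}\label{sub:fourier}

Under $P_x$, let $(X_t)_{t\geq0}$ be the simple random walk on $\lattice$ with jump rate one, started at $x$. By definition, the covariances of $\varphi_\lattice$ and $\Psi_\torus$ are the Green function and the zero-average Green function, given for $x,y\in\lattice$ by
\begin{equation}\label{green}
\begin{split}
g_\lattice(x,y)&\coloneqq\int_0^\infty P_x[X_t=y]\,dt,\\
G_\torus(\pi_N(x),\pi_N(y))&\coloneqq\int_0^\infty\Big(P_x[\pi_N(X_t)=\pi_N(y)]-N^{-d}\Big)\,dt.
\end{split}
\end{equation}
(The holding times have mean one, so $g_\lattice$ is also the Green function of the discrete-time walk.) We regard both fields as functions on $\lattice$ by putting
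\[
\varphi\coloneqq\varphi_\lattice\quad\text{and}\quad\psi\coloneqq\Psi_\torus\circ\pi_N.
\]
Let $\nu_\varphi$ be the uniform probability measure on $\Theta$. Let $\nu_\psi$ be the measure with an atom of mass $N^{-d}$ at each \emph{non-zero} point of $\Theta\cap\frac{2\pi}N\lattice$.

\begin{lemma}\label{fourier}
For $\chi\in\{\varphi,\psi\}$ and any real polynomial $p$, the field $p(L)\chi$ is centered Gaussian, and for $x,y\in\lattice$
\begin{equation}\label{cov}
\mathbb E\big[p(L)\chi(x)\;p(L)\chi(y)\big]=\int e^{i\theta\cdot(x-y)}\,\frac{p(\lambda(\theta))^2}{\lambda(\theta)}\,\nu_\chi(d\theta).
\end{equation}
\end{lemma}

\begin{proof}
Under $P_0$, the characteristic function of $X_t$ is $e^{-t\lambda(\theta)}$. By Fourier inversion on $\lattice$ and on $\torus$, the two integrands in \eqref{green} are therefore equal to $\int e^{i\theta\cdot(x-y)}e^{-t\lambda(\theta)}\nu_\chi(d\theta)$, with $\chi=\varphi$ and $\chi=\psi$ respectively. On the torus, subtracting $N^{-d}$ removes exactly the term $\theta=0$. The function $1/\lambda$ is $\nu_\chi$-integrable by \eqref{lambda} and $d\geq3$, so integrating over $t$ gives \eqref{cov} for $p=1$. In general, $p(L)\chi(x)$ is a finite linear combination of values of $\chi$, and \eqref{cov} follows by applying $p(L)$ in each of the variables $x$ and $y$.
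\end{proof}

\subsection{Coupling the two Gaussian free fields}\label{sub:coupling}

The coupling is built on the box (empty if $N\leq2$)
\begin{equation}\label{boxU}
\mathcal U_N\coloneqq\Big(-\frac{N-2}2,\frac{N-2}2\Big]^d\cap\lattice.
\end{equation}

\begin{lemma}\label{coupling}
For each $N\geq1$ there is a coupling $\mathbb Q_N$ of $\Psi_\torus$ and $\varphi_\lattice$ under which, almost surely,
\begin{equation}\label{harmonic}
L\psi=L\varphi\quad\text{on }\mathcal U_N.
\end{equation}
\end{lemma}

\begin{proof}
Let $x,y\in\mathcal U_N$. By \eqref{cov} with $p(s)=s$, the covariance of $L\chi(x)$ and $L\chi(y)$ is the $\nu_\chi$-integral of $e^{i\theta\cdot(x-y)}\lambda(\theta)$. This function vanishes at $\theta=0$, so we may add to $\nu_\psi$ the missing atom of mass $N^{-d}$ at the origin. The function is a linear combination of exponentials $e^{i\theta\cdot z}$ with $z\in\lattice$ and $|z|_\infty\leq|x-y|_\infty+1<N$. Under both measures, such an exponential has integral $1$ if $z=0$, and $0$ otherwise. Hence the centered Gaussian vectors $(L\psi(x))_{x\in\mathcal U_N}$ and $(L\varphi(x))_{x\in\mathcal U_N}$ have the same law. To obtain $\mathbb Q_N$, sample one vector with this law, and then sample each field from its conditional law given that its image under $L$ equals this vector on $\mathcal U_N$.
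\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first choose the polynomial in \eqref{idea} and bound the resulting variances. Theorem \ref{main} then follows from the Gaussian tail bound, and Corollary \ref{levelsets} restates it for level sets.

\begin{proposition}\label{variance}
For each integer $r\geq1$ there is a real polynomial $p_r$ of degree at most $r$, with $p_r(0)=1$, such that for all $N\geq1$, $\chi\in\{\varphi,\psi\}$ and $x\in\lattice$
\begin{equation}\label{var}
\textup{Var}\big(p_r(L)\chi(x)\big)\leq c\,r^{2-d}.
\end{equation}
\end{proposition}

\begin{proof}
Let $m\coloneqq\lfloor r/d\rfloor$. Since $\cos(jt)$ is a polynomial of degree $|j|$ in $\cos t$, there is a real polynomial $q$ of degree $m$ with
\[
q(1-\cos t)=\frac1{2m+1}\sum_{j=-m}^m\cos(jt)=\frac{\sin((m+\frac12)t)}{(2m+1)\sin(t/2)}.
\]
Write $s=1-\cos t=2\sin^2(t/2)\in[0,2]$. The middle expression shows that $q(0)=1$ and $q(s)^2\leq1$. The last one shows that $(2m+1)^2s\,q(s)^2\leq2$. As $2m+1\geq r/d$, we get $(1+r^2s)\,q(s)^2\leq1+2d^2$. Thus $p_r\coloneqq q^d$ has degree at most $r$, satisfies $p_r(0)=1$, and
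\begin{equation}\label{poly}
p_r(s)^2\leq c\,(1+r^2s)^{-d}\quad\text{for }s\in[0,2].
\end{equation}
Put $F(\theta)\coloneqq|\theta|^{-2}(1+r^2|\theta|^2)^{-d}$. By \eqref{cov}, \eqref{poly} and \eqref{lambda},
\begin{equation}\label{chain}
\textup{Var}\big(p_r(L)\chi(x)\big)\leq c\int F\,d\nu_\chi\overset{(*)}{\leq}c'\int_{\mathbb R^d}F(\theta)\,d\theta=c'\,r^{2-d}\int_{\mathbb R^d}\frac{du}{|u|^2(1+|u|^2)^d},
\end{equation}
and the last integral is finite because $d\geq3$.

It remains to justify $(*)$, which is clear for $\chi=\varphi$. For $\chi=\psi$, consider the cubes $\theta+(-\frac\pi N,\frac\pi N]^d$ around the atoms $\theta$ of $\nu_\psi$. They are disjoint and have volume $(2\pi)^dN^{-d}$. Each atom satisfies $|\theta|\geq\frac{2\pi}N$, so every $\theta'$ in its cube has $|\theta'|\leq(1+\sqrt d)|\theta|$, and hence $F(\theta)\leq cF(\theta')$. Averaging over each cube and summing over the atoms gives $(*)$.
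\end{proof}

\begin{theorem}\label{main}
Let $N\geq1$ and let $\mathbb Q_N$ be a coupling as in Lemma \ref{coupling}. If $x\in\mathcal U_N$ and $r\coloneqq d_\lattice(x,\lattice\setminus\mathcal U_N)$, then for all $\varepsilon>0$
\begin{equation}\label{pointwise}
\mathbb Q_N\big[\,|\psi(x)-\varphi(x)|>\varepsilon\,\big]\leq4\exp\big(-c\,\varepsilon^2r^{d-2}\big).
\end{equation}
Consequently, for all $\delta\in(0,1)$ and $\varepsilon>0$,
\begin{equation}\label{uniform}
\mathbb Q_N\Big[\sup_{x\in B_N^\delta}\big|\Psi_\torus(x)-\varphi_\lattice(\widehat x)\big|>\varepsilon\Big]\leq4N^d\exp\big(-c\,\varepsilon^2N^{\delta(d-2)}\big),
\end{equation}
and this probability tends to zero as $N\to\infty$.
\end{theorem}

\begin{proof}
Let $D\coloneqq\psi-\varphi$. For $1\leq j\leq r$, the quantity $L^jD(x)=L^{j-1}(LD)(x)$ is a linear combination of values of $LD$ at points within distance $r-1$ of $x$. These points lie in $\mathcal U_N$, so $L^jD(x)=0$ by \eqref{harmonic}. Since $p_r$ has degree at most $r$ and constant term $1$, it follows that almost surely
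\[
\psi(x)-\varphi(x)=p_r(L)D(x)=p_r(L)\psi(x)-p_r(L)\varphi(x).
\]
Each of the two terms on the right is a centered Gaussian variable whose variance is bounded by \eqref{var}. Each therefore exceeds $\varepsilon/2$ in absolute value with probability at most $2\exp(-c\,\varepsilon^2r^{d-2})$. This proves \eqref{pointwise}.

By \eqref{boxB} and \eqref{boxU}, every point of $\mathcal B_N^\delta$ is at distance at least $N^\delta/2$ from $\lattice\setminus\mathcal U_N$. The map $x\mapsto\widehat x$ sends $B_N^\delta$ onto $\mathcal B_N^\delta$, and $\Psi_\torus(x)=\psi(\widehat x)$. A union bound over the at most $N^d$ points of $\mathcal B_N^\delta$ now gives \eqref{uniform}.
\end{proof}

\begin{remark}
1) The Dirichlet kernel matters only for the value of the exponent. The polynomial $p(s)=(1-s/2)^r$, for which $p(L)$ is the average over $r$ steps of the lazy random walk, satisfies $p(s)^2\leq e^{-rs}\leq c(1+rs)^{-d}$ on $[0,2]$. This is \eqref{poly} with $\sqrt r$ in place of $r$. It yields \eqref{uniform} with the exponent $\delta(d-2)/2$, which already proves the main theorem of \cite{Aba} as stated there.

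\noindent 2) By \eqref{pointwise} and a union bound, the supremum of $|\psi-\varphi|$ over the points at distance at least $w_N$ from $\lattice\setminus\mathcal U_N$ tends to zero in probability whenever $w_N^{d-2}/\ln(N)\to\infty$. It is thus enough to discard a boundary layer of polylogarithmic width. A layer of bounded width does not suffice, as observed in \cite{Aba}.

\noindent 3) The only property of $\mathbb Q_N$ used above is \eqref{harmonic}. In the coupling of \cite{Aba}, the two fields agree on $\mathcal U_N$ after subtracting from each the harmonic extension of its boundary values, and this implies \eqref{harmonic}. So Theorem \ref{main} holds for that coupling as well. \qed
\end{remark}

We finish with the form in which the approximation enters the percolation results of \cite{Aba}. For a field $f$ and $h\in\mathbb R$, write $E_f^{\geq h}\coloneqq\{x\,|\,f(x)\geq h\}$.

\begin{corollary}\label{levelsets}
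For all $N\geq1$, $\delta\in(0,1)$, $\varepsilon>0$ and $h\in\mathbb R$, the inclusions
\[
\pi_N\big(E_{\varphi_\lattice}^{\geq h+\varepsilon}\cap\mathcal B_N^\delta\big)\subseteq E_{\Psi_\torus}^{\geq h}\cap B_N^\delta\subseteq\pi_N\big(E_{\varphi_\lattice}^{\geq h-\varepsilon}\cap\mathcal B_N^\delta\big)
\]
hold with $\mathbb Q_N$-probability at least $1-4N^d\exp(-c\,\varepsilon^2N^{\delta(d-2)})$.
\end{corollary}

\begin{proof}
Both inclusions hold as soon as the supremum in \eqref{uniform} is at most $\varepsilon$.
\end{proof}

\end{document}
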